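\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat{\section}{\scshape\large\centering}{\thesection}{0.5em}{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{\mathscr{L}}
\newcommand{\Prob}{\mathscr{P}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{\textbf{A short proof of the existence of $L^p$-optimal transport maps for norms on $\R^N$}}
\author{Claude}
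\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short and self-contained proof of the theorem of Liu, Magnabosco and Xia on optimal transport maps for the costs $f(g(y-x))$, with $f$ increasing and strictly convex and $g$ cylinder-like. The proof combines one exchange of mass with the continuity of translations in $L^1$. It needs no cyclically monotone sets, no density points and no reduction to compact supports. In one further page, the same exchange yields the theorem for every convex cost $h(y-x)$ with $h:\R^N\to[0,\infty)$, and thus for the $L^p$ problem of every norm.
\end{abstract}

\section{Introduction}

Let $\mu,\nu\in\Prob(\R^N)$ be Borel probability measures and let $c:\R^N\times\R^N\to[0,\infty)$ be a continuous cost. Monge's problem asks for an \emph{optimal transport map}, that is, a minimiser of
\begin{equation}\label{eq:M}
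\inf\left\{\int c(x,T(x))\de\mu(x)\,:\,T:\R^N\to\R^N\text{ Borel},\ T_\#\mu=\nu\right\}.\tag{M}
\end{equation}
Kantorovich's relaxation replaces maps with the set $\mathsf{Adm}(\mu,\nu)$ of \emph{plans}, the probability measures on $\R^N\times\R^N$ with marginals $\mu$ and $\nu$:
\begin{equation}\label{eq:K}
\mathscr C(\mu,\nu):=\min\left\{\int c\de\pi\,:\,\pi\in\mathsf{Adm}(\mu,\nu)\right\}.\tag{K}
\end{equation}
To solve \eqref{eq:M} it is enough to find a minimiser of \eqref{eq:K} which is \emph{induced by a map}, i.e.\ has the form $(\id,T)_\#\mu$.

Suppose that $\mu\ll\Leb^N$ and $c(x,y)=h(y-x)$ with $h$ convex. The quadratic case was settled by Brenier \cite{Brenier}, and strictly convex costs were treated by Gangbo and McCann \cite{GM}. Without strict convexity an optimal plan may split mass, so a good one has to be selected. The usual device is a \emph{secondary variational problem}, in which a second cost is minimised over the optimal plans. It was used in \cite{AKP,CDP,CLY} when $h$ is a norm, and in \cite{Rajala,Magnabosco} for squared distances in branching spaces. By decomposition methods, Carlier, De Pascale and Santambrogio \cite{CDS} obtained optimal maps for strictly convex increasing functions of any norm on $\R^2$. Bianchini and Bardelloni \cite{BB} obtained them for convex $h$ of superlinear growth on $\R^N$, through a much longer Sudakov-type decomposition, and indicated how to remove the growth condition.

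Liu, Magnabosco and Xia \cite[Theorem 5.1]{LMX} considered $h=f\circ g$, with $f$ increasing and strictly convex and $g$ \emph{cylinder-like} (Definition \ref{def:CL}). They showed that the optimal plan of least quadratic Euclidean cost is unique and induced by a map. Their proof runs a density point argument twice, first where $h$ is strictly convex and then on the level sets of $g$. It also quotes three results: the cyclical monotonicity of optimal plans, a second-order version of it from \cite{Magnabosco}, and a reduction to compactly supported marginals. Our aim is to prove their theorem (Theorem \ref{thm:main}) in a single pass and without these tools. The statement has to be read with the understanding that the secondary minimum is finite, since uniqueness can fail otherwise (Example \ref{ex:infinite}). We obtain an optimal map whether or not that minimum is finite.

Our strategy is to work with measures rather than with a set carrying the plan. If two parts of the selected plan would gain by exchanging their targets, then suitable images of these parts are mutually singular (Proposition \ref{prop:exchange}). Take the parts with displacement near $a$ and near $b\neq a$. We find that the source of the second is singular with respect to all small translates, in the direction $a-b$, of the source of the first. As translations are continuous in $L^1$, the two sources are themselves mutually singular, and so no mass is split. The idea of shifting in the direction $a-b$ and the use of products of conditional measures are taken from \cite{LMX}. The competitor in Proposition \ref{prop:exchange} is a fibrewise version of the classical one used to prove cyclical monotonicity, see \cite{GM,BGMS}.

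This proof is complete at the end of Section \ref{sec:main}. Section \ref{sec:convex} is a supplement, in which a second application of Proposition \ref{prop:exchange} shows that the convexity of $h$ is enough (Theorem \ref{thm:convex}). It covers, for instance, the double cone norm of \cite[Example 3.8]{LMX}, and gives a short proof of the existence of optimal maps in the settings of \cite{CDP,BB}. We are not aware of an earlier proof of the uniqueness statement in this generality.

Besides elementary measure theory, we use only the weak compactness of sets of plans (Prokhorov's theorem) and the disintegration theorem \cite[Theorem 5.3.1]{AGS}. The latter says that, for a finite measure $\alpha$ on $\R^N\times\R^N$ and a Borel map $F:\R^N\times\R^N\to\R^N$, one can write $\alpha=\int\alpha_z\de(F_\#\alpha)(z)$, where $(\alpha_z)$ is a Borel family of probability measures and $\alpha_z(F^{-1}(z))=1$ for $F_\#\alpha$-almost every $z$. All measures are non-negative and Borel.

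\section{The secondary variational problem}\label{sec:secondary}

In this section we set up the secondary problem and prove the one property of its minimisers that we need. Throughout the paper $h:\R^N\to[0,\infty)$ is convex, hence continuous, and $c(x,y)=h(y-x)$. The secondary cost is
\[
q(x,y):=\sum_{i=1}^N\big(\phi(x_i)-\phi(y_i)\big)^2,\qquad\text{where }\phi=\id\text{ or }\phi=\arctan.
\]
The choice $\phi=\id$ gives the squared Euclidean distance, as in \cite{LMX}. The choice $\phi=\arctan$ gives a bounded cost, and serves only to obtain optimal maps without moment assumptions. The proofs are the same for both.

For a finite measure $\pi$ on $\R^N\times\R^N$ write $C(\pi):=\int c\de\pi$ and $Q(\pi):=\int q\de\pi$. Let $\Pi_1(\mu,\nu)$ be the set of minimisers of \eqref{eq:K}, and let $\Pi_2(\mu,\nu)$ be the set of minimisers of
\[
\mathscr Q(\mu,\nu):=\min\{Q(\pi)\,:\,\pi\in\Pi_1(\mu,\nu)\}.
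\]
The functionals $C$ and $Q$ are affine and lower semicontinuous on the weakly compact convex set $\mathsf{Adm}(\mu,\nu)$. Hence $\Pi_1(\mu,\nu)$ and $\Pi_2(\mu,\nu)$ are non-empty, compact and convex.

\begin{remark}\label{rem:unique}
If every element of $\Pi_2(\mu,\nu)$ is induced by a map, then there is only one element. Indeed, the average of two different plans induced by maps is not induced by a map.
\end{remark}

\begin{definition}\label{def:improvable}
A finite measure $\pi$ with $C(\pi),Q(\pi)<\infty$ is \emph{efficient} if no measure $\sigma$ with the same marginals satisfies $C(\sigma)\le C(\pi)$ and $Q(\sigma)<Q(\pi)$. Two points $(x,y)$ and $(x',y')$ form an \emph{improvable pair} if
\begin{equation}\label{eq:improvable}
\begin{split}
c(x,y')+c(x',y)&\le c(x,y)+c(x',y'),\\
q(x,y')+q(x',y)&<q(x,y)+q(x',y').
\end{split}
\end{equation}
\end{definition}

When $\mathscr C(\mu,\nu)$ and $\mathscr Q(\mu,\nu)$ are finite, every element of $\Pi_2(\mu,\nu)$ is efficient by definition.

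\begin{remark}\label{rem:criterion}
Put $u=y-x$, $u'=y'-x'$ and $w=x'-x$. The pair is improvable as soon as $w\ne0$ and
\begin{gather}
h(u-w)+h(u'+w)\le h(u)+h(u'),\label{eq:first}\\
w_i\,(u_i-u'_i-w_i)>0\quad\text{for every $i$ with }w_i\neq0.\label{eq:second}
\end{gather}
Indeed, \eqref{eq:first} is the first line of \eqref{eq:improvable}. In the second line, the right side minus the left side equals $2\sum_i(\phi(x_i')-\phi(x_i))(\phi(y_i)-\phi(y_i'))$. This is positive by \eqref{eq:second}, because $y-y'=u-u'-w$ and $\phi$ is strictly increasing.
\end{remark}

\begin{prop}[Exchange of mass]\label{prop:exchange}
Let $\pi$ be efficient, let $A,A'\subseteq\R^N\times\R^N$ be Borel sets and let $F,F':\R^N\times\R^N\to\R^N$ be Borel maps. Assume that $(x,y)\in A$ and $(x',y')\in A'$ form an improvable pair whenever $F(x,y)=F'(x',y')$. Then $\lambda:=F_\#(\pi|_A)$ and $\lambda':=F'_\#(\pi|_{A'})$ are mutually singular.
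\end{prop}

\begin{proof}
Otherwise there is a non-zero measure $m$ with $m\le\lambda$ and $m\le\lambda'$. Disintegrate $\pi|_A=\int\alpha_z\de\lambda(z)$ along $F$ and $\pi|_{A'}=\int\alpha'_z\de\lambda'(z)$ along $F'$, and define a measure on quadruples $(x,y,x',y')$ by
\[
\gamma:=\frac12\int\alpha_z\times\alpha'_z\de m(z).
\]
It is non-zero and, by assumption, concentrated on improvable pairs. Its projections $(x,y)_\#\gamma$ and $(x',y')_\#\gamma$ are both at most $\pi/2$. Therefore
\[
\sigma:=\pi-(x,y)_\#\gamma-(x',y')_\#\gamma+(x,y')_\#\gamma+(x',y)_\#\gamma
\]
is a non-negative measure, and it has the same marginals as $\pi$. The right sides of \eqref{eq:improvable} are $\gamma$-integrable, since $C(\pi),Q(\pi)<\infty$. Integrating \eqref{eq:improvable} against $\gamma$ thus gives $C(\sigma)\le C(\pi)$ and $Q(\sigma)<Q(\pi)$, contradicting efficiency.
\end{proof}

\section{Cylinder-like convex functions}\label{sec:CL}

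In this section we recall the class introduced in \cite[Definition 3.1]{LMX} and use it to produce improvable pairs. We write $B_\delta(a)$ for the open Euclidean ball.

\begin{definition}\label{def:CL}
A convex function $g:\R^N\to[0,\infty)$ is \emph{cylinder-like} if any two distinct points $a,b$ with $g(a)=g(b)$ admit $\epsilon,\delta>0$ for which
\[
g(u-\epsilon(a-b))\le g(u)\ \text{ on }B_\delta(a),\qquad g(u'+\epsilon(a-b))\le g(u')\ \text{ on }B_\delta(b).
\]
\end{definition}

\begin{prop}\label{prop:local}
Let $h=f\circ g$, where $f:[0,\infty)\to[0,\infty)$ is increasing and strictly convex and $g$ is cylinder-like. Let $a\neq b$ and $v:=a-b$. Then there is $\delta>0$ such that $(x,y)$ and $(x',y')$ form an improvable pair whenever
\[
y-x\in B_\delta(a),\qquad y'-x'\in B_\delta(b),\qquad x'=x+tv\ \text{ with }0<t<\delta.
\]
\end{prop}

\begin{proof}
Note that $h$ is convex. We check Remark \ref{rem:criterion} with $w=tv$. Condition \eqref{eq:second} holds for small $\delta$, since $v_i(u_i-u_i'-tv_i)\to v_i^2$ as $(u,u',t)\to(a,b,0)$. Condition \eqref{eq:first} reads $D_t(u,u')\le0$, where
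\[
D_t(u,u'):=h(u-tv)+h(u'+tv)-h(u)-h(u').
\]
This expression is convex in $t$ and vanishes at $t=0$, so it suffices to find one $t>0$ such that $D_t\le0$ near $(a,b)$. If $g(a)=g(b)$, take $t=\epsilon$ from Definition \ref{def:CL} and use that $f$ is increasing. If $g(a)\ne g(b)$, take $t=1/2$ and use continuity, as
\[
D_{1/2}(a,b)\le 2f\Big(\frac{g(a)+g(b)}2\Big)-f(g(a))-f(g(b))<0.\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{sec:main}

We now combine the two propositions. For $\phi=\id$, part (i) below is \cite[Theorem 5.1]{LMX}.

\begin{theorem}\label{thm:main}
Let $c(x,y)=f(g(y-x))$, where $f:[0,\infty)\to[0,\infty)$ is increasing and strictly convex and $g:\R^N\to[0,\infty)$ is convex and cylinder-like. Suppose that $\mu,\nu\in\Prob(\R^N)$ satisfy $\mu\ll\Leb^N$ and $\mathscr C(\mu,\nu)<\infty$.
\begin{itemize}
\item[(i)] If $\mathscr Q(\mu,\nu)<\infty$, then $\Pi_2(\mu,\nu)$ consists of a single plan, which is induced by a map.
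\item[(ii)] In every case, some element of $\Pi_1(\mu,\nu)$ is induced by a map.
\end{itemize}
\end{theorem}

\begin{proof}
Part (ii) follows from (i) with $\phi=\arctan$, since $q$ is then bounded. For (i), by Remark \ref{rem:unique} it suffices to show that any $\pi\in\Pi_2(\mu,\nu)$ is induced by a map. Write $\mu=\rho\Leb^N$, and let $\tilde\pi_x$ be the conditional law under $\pi$ of the displacement $y-x$ given $x$.

Fix $a\ne b$ and take $v$ and $\delta$ from Proposition \ref{prop:local}. Put $A:=\{(x,y):y-x\in B_\delta(a)\}$ and $A':=\{(x,y):y-x\in B_\delta(b)\}$. The first marginals of $\pi|_A$ and $\pi|_{A'}$ have densities
\[
r(x):=\rho(x)\,\tilde\pi_x(B_\delta(a))\qquad\text{and}\qquad s(x):=\rho(x)\,\tilde\pi_x(B_\delta(b)).
\]
For $0<t<\delta$, Proposition \ref{prop:exchange} applies with $F(x,y)=x+tv$ and $F'(x',y')=x'$. It gives $\min\{r(\cdot-tv),s\}=0$ almost everywhere. Hence
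\[
\int\min\{r,s\}\de\Leb^N\le\norm{r-r(\cdot-tv)}_{L^1}\longrightarrow0\qquad\text{as }t\to0.
\]
So $rs=0$ almost everywhere, that is,
\[
(\tilde\pi_x\times\tilde\pi_x)\big(B_\delta(a)\times B_\delta(b)\big)=0\qquad\text{for $\mu$-almost every }x.
\]
As $(a,b)$ varies, with $\delta=\delta(a,b)$, the open sets $B_\delta(a)\times B_\delta(b)$ cover the complement of the diagonal, and countably many of them already do. Thus, for $\mu$-almost every $x$, the measure $\tilde\pi_x\times\tilde\pi_x$ is concentrated on the diagonal, which forces $\tilde\pi_x$ to be a Dirac mass. Hence $\pi$ is induced by a map.
\end{proof}

The condition $\mathscr Q(\mu,\nu)<\infty$ is not written out in \cite{LMX}. If it fails, the secondary problem selects nothing and $\Pi_2(\mu,\nu)=\Pi_1(\mu,\nu)$. By (ii), the conclusion of (i) then holds exactly when the optimal plan is unique. So Theorem \ref{thm:main} covers every case in which that conclusion is true. The next example shows that the condition cannot simply be dropped.

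\begin{example}\label{ex:infinite}
On $\R^2$, where all norms are cylinder-like \cite[Proposition 3.4]{LMX}, take $c(x,y)=\norm{y-x}_\infty^p$ with $1<p<2$, and $\phi=\id$. Let $\ell$ be the uniform measure on $[0,1]$ and let $\eta$ have density $8\tau^{-3}$ on $[2,\infty)$. For $\mu=\ell\times\ell$ and $\nu=\eta\times\ell$, every plan has $C<\infty$ and $Q=\infty$. On $\supp\mu\times\supp\nu$ the cost equals $(y_1-x_1)^p$. Therefore the product of an optimal coupling of the first coordinates with \emph{any} coupling of the second coordinates belongs to $\Pi_2(\mu,\nu)$.
\end{example}

\section{Arbitrary convex costs}\label{sec:convex}

In this section, which does not rely on Sections \ref{sec:CL} and \ref{sec:main}, the function $h:\R^N\to[0,\infty)$ is only assumed to be convex. In place of translations we use the maps $e_t(x,y):=(1-t)x+ty$, so that targets are exchanged when two particles meet.

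\begin{corollary}\label{cor:crossing}
Let $\pi$ be efficient, let $V_1,V_2\subseteq\R^N$ be disjoint Borel sets and let $t\in(0,1)$. Then $(e_t)_\#(\pi|_{\R^N\times V_1})$ and $(e_t)_\#(\pi|_{\R^N\times V_2})$ are mutually singular.
\end{corollary}

\begin{proof}
Suppose $e_t(x,y)=e_t(x',y')$ and $y\neq y'$. In the notation of Remark \ref{rem:criterion}, this means $w=t(u-u')$ and $u\ne u'$. Then \eqref{eq:first} follows from the convexity of $h$, and the left side of \eqref{eq:second} equals $t(1-t)(u_i-u_i')^2$. So Proposition \ref{prop:exchange} applies with $F=F'=e_t$.
\end{proof}

The next density bound is proved by discretising the target, following Santambrogio \cite{Santambrogio} and Champion and De Pascale \cite{CDP}.

\begin{prop}\label{prop:density}
Let $\alpha$ be a finite, compactly supported measure on $\R^N\times\R^N$ which minimises $C$ among measures with its marginals, and whose first marginal is at most $\theta\Leb^N$ for some $\theta>0$. For every $t\in(0,1)$ there is a measure $\sigma$ with the same marginals such that $C(\sigma)\le C(\alpha)$, $Q(\sigma)\le Q(\alpha)$ and
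\begin{equation}\label{eq:density}
(e_t)_\#\sigma\le\theta(1-t)^{-N}\Leb^N.
\end{equation}
\end{prop}

\begin{proof}
The approximating measures below have the same mass and are supported in one compact set. So they have weak limit points, and the marginals, the values of $C$ and $Q$, and the bound \eqref{eq:density} all pass to the limit.

Fix $n\geq 1$. Let $\alpha_k$ be the image of $\alpha$ obtained by rounding each coordinate of $y$ down to a multiple of $1/k$, so that $\alpha_k\to\alpha$ weakly. Let $\beta_k$ minimise $nC+Q$ among measures with the marginals of $\alpha_k$. Then $\beta_k$ is efficient, and it is a finite sum $\sum_j\lambda_j\times\delta_{z_j}$ with distinct points $z_j$ and $\lambda_j\le\theta\Leb^N$. Each summand satisfies \eqref{eq:density}, because $e_t(\cdot,z_j)$ is a homothety of ratio $1-t$. By Corollary \ref{cor:crossing} the images of the summands under $e_t$ are mutually singular, so $\beta_k$ itself satisfies \eqref{eq:density}.

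A limit point $\sigma_n$ of $(\beta_k)_k$ therefore has the marginals of $\alpha$ and satisfies both \eqref{eq:density} and
\[
nC(\sigma_n)+Q(\sigma_n)\le nC(\alpha)+Q(\alpha).
\]
Since $C(\sigma_n)\ge C(\alpha)$, we get $Q(\sigma_n)\le Q(\alpha)$. Since $Q(\sigma_n)\ge0$, we get $C(\sigma_n)\le C(\alpha)+Q(\alpha)/n$. Any limit point $\sigma$ of $(\sigma_n)_n$ has the required properties.
\end{proof}

We conclude with a comparison of volumes, which comes from the work of Gigli \cite{Gigli} and of Cavalletti and Huesmann \cite{CH} on non-branching spaces. Parts of a plan are replaced by better behaved ones as in \cite{GRS,CM}. Here the secondary problem, through Corollary \ref{cor:crossing}, takes over the role of the non-branching assumption.

\begin{theorem}\label{thm:convex}
Let $c(x,y)=h(y-x)$ with $h:\R^N\to[0,\infty)$ convex, and suppose that $\mu,\nu\in\Prob(\R^N)$ satisfy $\mu\ll\Leb^N$ and $\mathscr C(\mu,\nu)<\infty$. Then conclusions (i) and (ii) of Theorem \ref{thm:main} hold.
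\end{theorem}

\begin{proof}
Again (ii) follows from (i) with $\phi=\arctan$. For (i), in view of Remark \ref{rem:unique}, suppose that some $\pi\in\Pi_2(\mu,\nu)$ is not induced by a map. Write $\mu=\rho\Leb^N$ and let $\pi_x$ be the conditional law of $y$ given $x$. For $x$ in a set of positive $\mu$-measure, $\pi_x$ charges two disjoint balls with rational centres and radii. By countability and inner regularity, there are disjoint balls $V_1,V_2$, a number $\theta>0$ and a compact set $K$ with $\Leb^N(K)>0$ such that $\rho(x)\pi_x(V_j)\ge\theta$ for $x\in K$ and $j=1,2$. The measures
\[
\alpha_j:=\frac{\theta}{\rho(x)\,\pi_x(V_j)}\,\pi|_{K\times V_j},\qquad j=1,2,
\]
both have first marginal $\theta\Leb^N|_K$, and $\alpha_1+\alpha_2\le\pi$. Each $\alpha_j$ minimises $C$ for its marginals, since otherwise replacing it inside $\pi$ would lower $C(\pi)$.

Fix $t\in(0,1)$ and let $\sigma_j$ be given by Proposition \ref{prop:density} applied to $\alpha_j$. It is concentrated on $K\times V_j$. Passing from $\pi$ to the plan $\pi-\alpha_1-\alpha_2+\sigma_1+\sigma_2$ increases neither $C$ nor $Q$, so this plan belongs to $\Pi_2(\mu,\nu)$. By Corollary \ref{cor:crossing}, $(e_t)_\#\sigma_1$ and $(e_t)_\#\sigma_2$ are mutually singular. Their sum therefore has density at most $\theta(1-t)^{-N}$. It has mass $2\theta\Leb^N(K)$ and is concentrated within distance $tR$ of $K$, where $R$ is the diameter of $K\cup V_1\cup V_2$. Hence
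\[
2\Leb^N(K)\le(1-t)^{-N}\Leb^N\big(\{z:\dist(z,K)\le tR\}\big).
\]
As $K$ is compact, the right side tends to $\Leb^N(K)$ when $t\to0$. This contradicts $\Leb^N(K)>0$.
\end{proof}

For $h=\norm{\cdot}^p$, the finiteness conditions follow from the corresponding moment bounds, and we obtain the following extension of \cite[Corollary 5.2]{LMX}.

\begin{corollary}
Let $c(x,y)=\norm{y-x}^p$, where $\norm{\cdot}$ is any norm on $\R^N$ and $1\le p<\infty$. If $\mu,\nu\in\Prob(\R^N)$ have finite $p$-th moments and $\mu\ll\Leb^N$, then there is an optimal transport map from $\mu$ to $\nu$. If their second moments are also finite, the optimal plan of least quadratic Euclidean cost is unique and induced by a map.
\end{corollary}

\end{document}
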